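\documentclass[conference,letter,onecolumn,10pt]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb,cite,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bw}{{\boldsymbol w}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\lmk}{{\vdash}}
\newcommand{\rmk}{{\dashv}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

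\begin{document}

\title{A Short Proof that Confusability under Short Tandem Repeats is Decidable in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\pagestyle{plain}

\begin{abstract}
A tandem duplication replaces a segment of a word by two adjacent copies of that segment. Two words are ${\le}k$-confusable if duplications of length at most $k$ can turn them into the same word. Chee, Chrisnata, Kiah and Nguyen (2017) characterised ${\le}3$-confusability and deduced that it is decidable in linear time.

We give a short, self-contained proof, valid for every alphabet. We list the minimal substrings that contain $k$ distinct symbols and cut this list into runs. For $k\le 3$, a duplication of length at most $k$ either leaves the list unchanged or lengthens one run by $k$, and the characterisation follows by induction on $k$. The proof needs no roots, no reordering of duplications and no automata. The resulting test can be carried out in one pass while storing a constant number of symbols. We also recover the original characterisation in its original form.
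\end{abstract}

\section{Introduction}

About three percent of the human genome consists of {\em tandem repeats}, that is, adjacent copies of the same pattern of nucleotides \cite{Lander}. They can arise when one strand slips against the other during replication \cite{Mundy}. For instance, copying the segment {\tt CAT} changes {\tt GCATG} into {\tt GCATCATG}. This operation is a {\em tandem duplication} of length three. Duplications of bounded length have been examined from several directions.

\begin{itemize}
\item \textbf{Formal languages}: Leupold {\em et al.} \cite{Leupold} studied the set of words that a given word generates by duplications of length at most $k$. Jain {\em et al.} \cite{Jain2} showed that this set is regular when $k=3$.
\item \textbf{Codes}: To protect data kept in the DNA of living cells, Jain {\em et al.} \cite{Jain} constructed codes that correct any number of duplications of length at most three. Kova\v{c}evi\'c \cite{Kovacevic} showed that their rate is asymptotically optimal, and Tang and Farnoud \cite{Tang} allowed an additional substitution.
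\item \textbf{Algorithms}: Chee {\em et al.} \cite{Chee} gave a linear-time test for whether duplications of length at most three can turn two given words into the same word.
\end{itemize}

This paper concerns the last result. Its known proof reduces both words to a common root and then takes them apart recursively, guided by that root. We show that the relevant information can be read from each word directly, and that two short lemmas then suffice. We first fix notation and describe the earlier proof.

\section{Preliminaries}

Let $\Sigma$ be an alphabet. A {\em tandem duplication of length $\ell$} changes a word $\bu\bv\bw$ over $\Sigma$, where $|\bv|=\ell\ge1$, into $\bu\bv\bv\bw$. A {\em ${\le}k$-descendant} of $\bx$ is a word obtained from $\bx$ by zero or more duplications of length at most $k$. Substrings are always contiguous.

A word is {\em ${\le}k$-irreducible} if it has no substring $\bv\bv$ with $1\le|\bv|\le k$. A {\em ${\le}k$-root} of $\bx$ is a ${\le}k$-irreducible word of which $\bx$ is a ${\le}k$-descendant. When the root is unique, we write it as $R_{\le k}(\bx)$.

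\subsection{Problem Formulation}

\begin{definition}
Two words are {\em ${\le}k$-confusable} if they have a common ${\le}k$-descendant.
\end{definition}

A code corrects every sequence of such duplications exactly when no two codewords are confusable. This leads to the following problem for each fixed $k$.

\begin{quote}
{\sc Confusability Problem}\\
{\bf Instance}: Words $\bx$ and $\by$ over $\Sigma$.\\
{\bf Question}: Do $\bx$ and $\by$ have a common ${\le}k$-descendant?
\end{quote}

The empty word is confusable only with itself, so we assume that $\bx$ and $\by$ are nonempty. Reading, copying or comparing symbols takes unit time.

\subsection{Previous Work}

\noindent{\bf Confusability}.
Jain {\em et al.} \cite{Jain} proved that ${\le}k$-roots are unique for $k\le3$, and that equality of roots decides confusability for $k\le 2$. It does not decide confusability for $k=3$. That case was settled as follows.

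\begin{theorem}[Chee {\em et al.} \cite{Chee}]\label{thm:linear}
For $k\le3$, whether $\bx$ and $\by$ are ${\le}k$-confusable can be decided in time $O(|\bx|+|\by|)$.
\end{theorem}

We refer throughout to the arXiv version of \cite{Chee}, and we know of no other approach to the theorem. The proof there first sorts a sequence of duplications by length, using eleven replacement rules. It defines the first {\em region} of a root by six cases, and proves that confusability splits into a condition on that region and a condition on the rest \cite[Theorem 10]{Chee}. Repeating the split gives a criterion in terms of {\em labels} \cite[Proposition 13]{Chee}. The argument uses both of the above results of \cite{Jain}. The time bound also uses the automata of \cite{Jain2} to locate the regions, together with a bound on their overlaps.

\vspace{2mm}
\noindent{\bf Related Techniques}.
For duplications of one fixed length $k$, Jain {\em et al.} \cite{Jain}, extending an idea of Dolecek and Anantharam \cite{Dolecek}, transform the word so that a duplication lengthens a run of zeros by $k$. They find a common descendant by taking the longer of each pair of runs. We borrow this step and apply it to a different kind of run.

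The decisive role of substrings $abc$ with three distinct symbols was identified in \cite{Chee}. Kova\v{c}evi\'c \cite{Kovacevic} uses the fact that only a duplication of the middle symbol destroys such a substring. End markers, and a decomposition of descendants into overlapping pieces, appear in \cite{Tang}.

\subsection{Our Contributions}

\begin{itemize}
\item {\bf A short proof}. Section \ref{sec:confusable} proves a characterisation of ${\le}k$-confusability for $k=1,2,3$ at once, and deduces Theorem \ref{thm:linear}. That section is the whole proof and uses no outside result. For $k=3$, the criterion is equivalent to the label criterion of \cite{Chee}. What is new is its direct formulation and its proof.
\item {\bf The original statements}. Section \ref{sec:regions} translates the criterion into the language of \cite{Chee}, and so recovers Theorem 10, Corollaries 11 and 12, and Proposition 13 of that paper. The translation is not needed for Theorem \ref{thm:linear}.
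\end{itemize}

\section{Determining ${\le}3$-Confusability}\label{sec:confusable}

Throughout this section, $k\in\{1,2,3\}$. We write $\hat\bx=\lmk\,\bx\,\rmk$, where the {\em markers} $\lmk$ and $\rmk$ are two new symbols that are never duplicated.

\subsection{Turns and Runs}

\begin{definition}
A {\em $k$-turn} of $\bx$ is an occurrence in $\hat\bx$ of a substring of the form
\[
a\quad(k=1),\qquad\quad ab\quad(k=2),\qquad\quad ab^jc\ \text{ with } j\ge1\quad(k=3),
\]
where $a,b,c$ are distinct symbols. Its {\em type} is $a$, $ab$ or $abc$, respectively. A $3$-turn with $j\ge2$ is {\em blunt}, and all other turns are {\em sharp}.
\end{definition}

No $k$-turn contains another, so the $k$-turns are ordered from left to right. Let $L_k(\bx)$ be the list of their types. Let $\rho(t_1t_2\cdots t_k)=t_2\cdots t_kt_1$ denote the rotation of a type.

\begin{definition}
Cut $L_k(\bx)$ between consecutive entries $\bs,\bt$ whenever $\bt\ne\rho(\bs)$. The pieces are the {\em $k$-runs} of $\bx$, and the {\em length} of a run is its number of entries. A run is {\em sharp} if at least one of its turns is sharp, and {\em blunt} otherwise. The {\em shape} $S_k(\bx)$ lists, run by run, the pair (first type, last type).
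\end{definition}

Two facts follow from the definitions.
\begin{enumerate}[(F1)]
\item A run has the form $\bt,\rho(\bt),\rho^2(\bt),\ldots$, and the $k$ rotations of $\bt$ are distinct. Hence its first and last types determine its length modulo $k$.
\item Each marker lies in exactly one $k$-turn. As all types in a run use the same symbols, such a turn is a run by itself. We call these turns and runs {\em outer}, and all others {\em inner}.
\end{enumerate}

\begin{example}\label{ex:runs}
Below, bars separate the $3$-runs and blunt turns are underlined. The three words have the same shape.
\begin{align*}
L_3(01120)&=\lmk01\ \mid\ \underline{012},\,120\ \mid\ 20\rmk,\\
L_3(011220)&=\lmk01\ \mid\ \underline{012},\,\underline{120}\ \mid\ 20\rmk,\\
L_3(010120120)&=\lmk01\ \mid\ 012,\,120,\,201,\,012,\,120\ \mid\ 20\rmk.
\end{align*}
\end{example}

Our first lemma describes the effect of a single duplication.

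\begin{lemma}\label{lem:dup}
Let $\bx=\bu\bv\bw$ and $\bx'=\bu\bv\bv\bw$, where $1\le|\bv|\le k$.
\begin{enumerate}[(i)]
\item If $\bv$ has $k$ distinct symbols, then the duplication replaces the sharp $k$-turn $\bv$ by the $k+1$ sharp turns $\bv,\rho(\bv),\ldots,\rho^k(\bv)=\bv$, and changes no other $k$-turn.
\item Otherwise, $L_k(\bx')=L_k(\bx)$ and every blunt turn stays blunt.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k=3$ and $\bv$ is a power of one symbol, then the duplication only lengthens a block of equal symbols, and (ii) holds.

In all other cases, no $k$-turn extends beyond a copy of $\bv$ on both sides. Indeed, a $k$-turn without its end symbols is empty when $k\le2$, and is a power of one symbol when $k=3$. Regard the markers as parts of $\bu$ and $\bw$. Then in both words, a turn that starts in $\bu$ lies in the prefix $\bu\bv$, and a turn that ends in $\bw$ lies in the suffix $\bv\bw$. These turns are therefore the same in $\bx$ and $\bx'$.

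The remaining turns lie within $\bv$ in $\bx$, and within $\bv\bv$ in $\bx'$. In case (ii) there are none. In case (i) they are $\bv$ itself and the $k+1$ substrings of length $k$ of $\bv\bv$, respectively.
\end{proof}

The second lemma rests on the observation that the $k$-turns are the boundaries between the $(k-1)$-runs.

\begin{lemma}\label{lem:level}
For $k\in\{2,3\}$, the list $L_k(\bx)$ determines the shape $S_{k-1}(\bx)$.
\end{lemma}

\begin{proof}
Consecutive $1$-turns $a,b$ are separated by a cut exactly when $a\ne b$, that is, when $ab$ is a $2$-turn. Consecutive $2$-turns $ab,bc$ span a substring $ab^jc$. They are separated by a cut exactly when $c\ne a$, that is, when this substring is a $3$-turn. Every $2$-turn and every $3$-turn arises in this way.

So the entries of $L_k(\bx)$ correspond, in order, to the cuts in $L_{k-1}(\bx)$. The entry $t_1\cdots t_k$ says that one run ends with $t_1\cdots t_{k-1}$ and the next begins with $t_2\cdots t_k$. Since the first and last runs have length one by (F2), this gives both ends of every run.
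\end{proof}

\subsection{Characterisation of Confusable Words}

\begin{theorem}\label{thm:main}
Let $k\in\{1,2,3\}$. Two words $\bx$ and $\by$ are ${\le}k$-confusable if and only if
\begin{enumerate}[(C1)]
\item $S_k(\bx)=S_k(\by)$, and
\item for every $i$, if the $i$th $k$-runs of $\bx$ and $\by$ differ in length, then the shorter one is sharp.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bz$ be a common ${\le}k$-descendant of $\bx$ and $\by$. By Lemma \ref{lem:dup}, a duplication preserves the shape and shortens no run, while a blunt run stays blunt and keeps its length. Hence $S_k(\bx)=S_k(\bz)=S_k(\by)$. If the $i$th run of $\bx$, say, is shorter than that of $\by$, then it is shorter than that of $\bz$. So it cannot be blunt.

We prove the converse by induction on $k$. Assume (C1) and (C2), and consider two corresponding runs of different lengths. They are inner by (F2), and their lengths differ by a multiple of $k$ by (F1). Duplicate a sharp turn of the shorter run. By Lemma \ref{lem:dup}(i), this lengthens the run by $k$, keeps it sharp, and affects no other run. Repeating the step until all corresponding runs have equal length, we obtain ${\le}k$-descendants $\bx'$ of $\bx$ and $\by'$ of $\by$ with
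\[L_k(\bx')=L_k(\by').\]
If $k=1$, this says that $\bx'=\by'$. If $k>1$, then $S_{k-1}(\bx')=S_{k-1}(\by')$ by Lemma \ref{lem:level}, and all $(k-1)$-runs are sharp because $k-1\le2$. By induction, $\bx'$ and $\by'$ have a common ${\le}(k-1)$-descendant, which is a common ${\le}k$-descendant of $\bx$ and $\by$.
\end{proof}

\begin{example}
By Example \ref{ex:runs}, the word $\by=010120120$ is ${\le}3$-confusable with $\bx=01120$, but not with $011220$. For $\bx$ and $\by$, the proof first duplicates $120$ in $\bx$ to get $01120120$, which matches the $3$-runs. It then duplicates the initial $01$ to get $0101120120$, which matches the $2$-runs. Finally, it duplicates the fourth symbol of $\by$, which gives the same word.
\end{example}

\subsection{Confusability Algorithm}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The $1$-turns are the symbols of $\hat\bx$, and the $2$-turns are the pairs of adjacent unequal symbols. The $3$-turns correspond to the maximal blocks $b^j$ of $\bx$ whose two neighbours in $\hat\bx$ differ from each other. So one scan of each word yields its $k$-runs, with constant work per symbol. One scan of the two lists of runs then checks (C1) and (C2).
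\end{proof}

Algorithm \ref{alg:confuse} spells out the case $k=3$.

\begin{algorithm}[h]
\caption{Deciding ${\le}3$-confusability}\label{alg:confuse}
\begin{algorithmic}[1]
\small
\Procedure{Runs}{$\bx$}
\State write $\hat\bx=b_0\,b_1^{j_1}\cdots b_s^{j_s}\,b_{s+1}$ as a product of maximal blocks of equal symbols; \ $m\gets0$
\For{$h=1,\ldots,s$ such that $b_{h-1}\ne b_{h+1}$}
  \State $\bt\gets b_{h-1}b_hb_{h+1}$
  \If{$m=0$ or $\bt\ne\rho({\rm last}_m)$}
    \State $m\gets m+1$; \ ${\rm first}_m\gets\bt$; \ $n_m\gets0$; \ ${\rm sharp}_m\gets{\tt false}$
  \EndIf
  \State ${\rm last}_m\gets\bt$; \ $n_m\gets n_m+1$
  \If{$j_h=1$} ${\rm sharp}_m\gets{\tt true}$ \EndIf
\EndFor
\State \Return $({\rm first}_i,{\rm last}_i,n_i,{\rm sharp}_i)_{i=1}^m$
\EndProcedure
\Statex
\Procedure{Confusable}{$\bx,\by$}
\State compute \Call{Runs}{$\bx$} and \Call{Runs}{$\by$}
\If{the two lists of pairs $({\rm first}_i,{\rm last}_i)$ differ} \Return {\tt false} \EndIf
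\For{each $i$ such that the two values of $n_i$ differ}
  \If{the word with the smaller $n_i$ has ${\rm sharp}_i={\tt false}$} \Return {\tt false} \EndIf
\EndFor
\State \Return {\tt true}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{remark}
Neither the lists nor the lengths need to be stored. Read the $i$th runs of the two words together, one turn at a time, and note for each whether a sharp turn has appeared. If one run ends first, it is the shorter one, so check that it is sharp and read on to the end of the other. Compare the first and last types along the way. This reads each word once from left to right and keeps only a constant number of symbols and bits.
\end{remark}

\section{Roots, Regions and Labels}\label{sec:regions}

We now derive the statements of \cite{Chee} from Theorem \ref{thm:main}. Two lemmas provide the translation, and they are proved in Appendix \ref{app:proofs}. The first includes the uniqueness of roots, which is due to Jain {\em et al.} \cite{Jain}.

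\begin{lemma}\label{lem:root}
Let $k\in\{1,2,3\}$.
\begin{enumerate}[(i)]
\item In a ${\le}k$-irreducible word, all $k$-turns are sharp, and consecutive turns of a $k$-run start at adjacent positions.
\item Every word has exactly one ${\le}k$-root, and $R_{\le k}(\bx)=R_{\le k}(\by)$ if and only if $S_k(\bx)=S_k(\by)$.
\end{enumerate}
\end{lemma}

For the rest of this section, $k=3$ unless indicated. We recall the notation of \cite{Chee}. Let $\bx$ have root $\br$, and suppose that $\br$ has at least three distinct symbols.
\begin{itemize}
\item ${\rm main}(\br)$ is the first substring of $\br$ that has length three and three distinct symbols.
\item ${\rm Reg}(\br)$ is the prefix of $\br$ that extends through ${\rm main}(\br)$ and continues as long as each symbol equals the one three places before it. As $\br$ is irreducible, it continues for at most two symbols, which gives the six cases listed in \cite{Chee}. Let $ab$ be the last two symbols of ${\rm Reg}(\br)$.
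\item ${\rm Ext}({\rm Reg}(\br),\bx)$ is the longest prefix of $\bx$ that is a descendant of ${\rm Reg}(\br)$.
\item ${\rm *Pref}(\br,\bx)$ is the part of ${\rm Ext}({\rm Reg}(\br),\bx)$ that precedes its last $a$. Deleting this prefix from $\bx$ leaves $\bx\setminus{\rm *Pref}(\br,\bx)$.
\end{itemize}

These definitions amount to detaching the first inner run.

\begin{lemma}\label{lem:split}
Let $\bp={\rm Ext}({\rm Reg}(\br),\bx)$ and $\bu=\bx\setminus{\rm *Pref}(\br,\bx)$. The only inner run of $\bp$ is the first inner run of $\bx$, and its first type is ${\rm main}(\br)$. The inner runs of $\bu$ are the remaining inner runs of $\bx$. The shapes of $\bp$ and $\bu$ depend only on $\br$.
\end{lemma}

\begin{theorem}[{Chee {\em et al.} \cite[Theorem 10, Corollaries 11 and 12]{Chee}}]\label{thm:chee}
Let $\bx$ and $\by$ have a common root $\br$ with at least three distinct symbols. Define $\bp,\bu$ from $\bx$ as in Lemma \ref{lem:split}, and define $\bq,\bv$ from $\by$ in the same way. Let $C_\bp$ and $C_\bq$ count the occurrences of ${\rm main}(\br)$ in $R_{\le2}(\bp)$ and $R_{\le2}(\bq)$.
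\begin{enumerate}[(i)]
\item The pair $\bx,\by$ is confusable if and only if both pairs $\bp,\bq$ and $\bu,\bv$ are confusable.
\item If $C_\bp=C_\bq$, then $\bp$ and $\bq$ are confusable. If $C_\bp<C_\bq$, they are confusable if and only if one of the three rotations of ${\rm main}(\br)$ occurs in $\bp$.
\end{enumerate}
\end{theorem}

\begin{proof}
All three pairs satisfy (C1), by Lemmas \ref{lem:root} and \ref{lem:split}. Outer runs always satisfy (C2). By Lemma \ref{lem:split}, condition (C2) for the first inner runs of $\bx,\by$ is (C2) for $\bp,\bq$, and for their other inner runs it is (C2) for $\bu,\bv$. So (i) follows from Theorem \ref{thm:main}.

Let the inner run of $\bp$ have length $n$. By Lemma \ref{lem:dup}(ii), $R_{\le2}(\bp)$ has the same list $L_3$ as $\bp$. Its turns are all sharp, since it has no two adjacent equal symbols. Hence $C_\bp=\lceil n/3\rceil$, and likewise for $\bq$. The two lengths are congruent modulo three, so comparing $C_\bp$ with $C_\bq$ is the same as comparing the lengths. Finally, the occurrences of rotations of ${\rm main}(\br)$ in $\bp$ are exactly its sharp inner turns. So (ii) also follows from Theorem \ref{thm:main}.
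\end{proof}

The {\em label} of $\bx$ in \cite{Chee} consists of the root and a sequence of pairs $(c_i,\delta_i)$. Here $c_1=C_\bp$, and $\delta_1$ is $+$ or $-$ according to whether or not a rotation of ${\rm main}(\br)$ occurs in $\bp$. The later pairs are obtained by repeating the construction on $\bu$ until fewer than three distinct symbols remain. By Lemma \ref{lem:split} and the last proof, $c_i=\lceil n_i/3\rceil$, where $n_i$ is the length of the $i$th inner run of $\bx$, and $\delta_i=+$ exactly when that run is sharp. With Lemma \ref{lem:root}(ii), this identifies the case $k=3$ of Theorem \ref{thm:main} with \cite[Proposition 13]{Chee}.

\section{Discussion}

We have shown that, for $k\le3$, confusability is decided by comparing the $k$-runs of the two words. The argument also applies to several words at once. In a finite set of pairwise ${\le}3$-confusable words, every run that is shorter than the longest corresponding run is sharp. So all corresponding runs can be brought to the same length, and the induction in Theorem \ref{thm:main} gives one descendant common to the whole set.

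The method stops at $k=3$ because Lemma \ref{lem:level} does. A boundary between two $3$-runs need not involve a fourth symbol, as the word $01210$ shows. Our proof therefore says nothing about the conjecture of \cite{Chee} that the problem is undecidable for $k\ge4$.

\appendices

\section{Proofs of Lemmas \ref{lem:root} and \ref{lem:split}}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:root}]
(i) Adjacent symbols of an irreducible word differ. So all turns are sharp, and for $k\le2$ every substring of length $k$ is a turn, which settles those cases. Let $k=3$, and suppose that a turn $abc$ is not the last turn and that no turn starts at its second symbol. Then $abc$ is followed by $b$, and then by some symbol $d$, possibly the right marker. Irreducibility gives $d\notin\{b,c\}$. The next turn is thus $cbd\ne\rho(abc)$, and it begins a new run.

(ii) Undoing duplications for as long as possible yields a root, and by Lemma \ref{lem:dup} every root of $\bx$ has the shape of $\bx$. It remains to show that a ${\le}k$-irreducible word $\br$ is determined by $S_k(\br)$. By (i), a run of length greater than $k$ with first type $\bt$ would spell out $\bt\bt$ in $\br$. So all runs have length at most $k$, and by (F1) the shape determines $L_k(\br)$. For $k=1$, this list is $\hat\br$. For $k>1$, it determines $S_{k-1}(\br)$ by Lemma \ref{lem:level}, and hence determines $\br$ by induction on $k$.
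\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
By Lemma \ref{lem:root}(i), the first inner run of $\br$ starts with ${\rm main}(\br)$, and ${\rm Reg}(\br)$ is the prefix of $\br$ that ends with the last turn of this run. That turn has type $cab$ for some symbol $c$. Let $\bx^\circ$ be the prefix of $\bx$ that ends with the last turn of the first inner run of $\bx$.

Each of $\bx^\circ$ and ${\rm Reg}(\br)$ has a single inner run. Since $\bx$ and $\br$ have the same shape, both of these runs go from type ${\rm main}(\br)$ to type $cab$, and the left outer turns have the same type. Both right outer turns have type $ab\rmk$. So $\bx^\circ$ has the same shape as the irreducible word ${\rm Reg}(\br)$, and is a descendant of it by Lemma \ref{lem:root}(ii). Hence $\bp$ exists and has $\bx^\circ$ as a prefix.

The inner turns of $\bp$ therefore form an initial segment of those of $\bx$, and this segment includes the whole first inner run. As a descendant of ${\rm Reg}(\br)$, the word $\bp$ has the shape of ${\rm Reg}(\br)$. So it has only one inner run, and the segment includes nothing more.

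The right outer turn of $\bp$ has type $ab\rmk$. Thus $\bp$ ends with $ab^j$ for some $j\ge1$, and this $ab^j$ is the overlap of the prefix $\bp$ and the suffix $\bu$ in $\bx$. No $3$-turn lies within $ab^j$ or extends beyond it on both sides. So each inner turn of $\bx$ lies in exactly one of $\bp$ and $\bu$, and the inner runs of $\bu$ are the remaining inner runs of $\bx$. Finally, the left outer turn of $\bu$ has type $\lmk ab$, and its right outer turn is that of $\bx$. Hence the shape of $\bu$ is determined by the shape of $\bx$, which is that of $\br$.
\end{proof}

\end{document}
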